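\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmA}{Theorem \ref{thm:fano}}
\newtheorem*{thmB}{Theorem \ref{thm:proj}}
\newtheorem*{thmC}{Theorem \ref{thm:lc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
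\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Minimal Poisson subvarieties and\\ the lower degeneracy loci of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondal conjectured that the locus where a Poisson structure on a Fano manifold $X$ has rank at most $2k$ has dimension at least $2k+1$. This is known when $\dim X-2k\le 5$. We prove it when $\dim X-2k=6$ and the Poisson structure is generically symplectic, with no assumption on its degeneracy divisor. On projective space we prove it for every Poisson structure when $\dim X-2k\le 8$, which settles the conjecture for $\PP^8$, and also whenever $2k$ is within four of the generic rank. Finally, we prove the whole conjecture, in any dimension and rank, for Poisson structures that are tangent to a log canonical anticanonical $\mathbb{Q}$-divisor.
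\end{abstract}

\tableofcontents

\section{Introduction}

Let $\sigma$ be a holomorphic Poisson structure on a connected complex manifold $X$. The symplectic leaves of dimension at most $2k$ sweep out the \defn{degeneracy locus}
\[
\D_{2k}(\sigma)=\{x\in X \mid \sigma^{k+1}_x=0\}.
\]
The degeneracy loci of a general skew form have codimension quadratic in the corank. The Jacobi identity is expected to make them far larger.

\begin{conjecture}[Bondal \cite{Bondal}]\label{con:bondal}
If $X$ is Fano and $0\le 2k<\dim X$, then $\D_{2k}(\sigma)$ has a component of dimension at least $2k+1$.
\end{conjecture}

An argument of Polishchuk \cite{Polishchuk}, as extended by Beauville \cite{Beauville}, gives the bound for $\D_{2r-2}(\sigma)$, where $2r$ is the generic rank. Gualtieri and Pym \cite{GP} proved it for $\D_{2n-2}(\sigma)$ and $\D_{2n-4}(\sigma)$ when $\dim X=2n$. The essential case of their theorem is the generically symplectic one. More recently, Druel, Pereira, Pym and Touzet \cite{DPPT5} proved the bound for $\D_{2n-4}(\sigma)$ when $\dim X=2n+1$. Together these results cover the range $\dim X-2k\le5$. There is related work of Aza \cite{Aza} on pairs of consecutive loci, and of the authors of \cite{DPPT5} on the existence of zeros in low dimension \cite{DPPTflat}.

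Our first result adds the next locus to the theorem of Gualtieri and Pym.

\begin{thmA}
Let $\sigma$ be a generically symplectic Poisson structure on a Fano manifold of dimension $2n\ge6$. Then $\D_{2n-6}(\sigma)$ has a component of dimension at least $2n-5$.
\end{thmA}

The degeneracy divisor is allowed to be non-reduced and arbitrarily singular. On projective space, the setting of Bondal's paper, we go two steps further and need no hypothesis on the generic rank.

\begin{thmB}
Let $\sigma$ be a Poisson structure of generic rank $2r$ on $\PP^N$, and let $0\le 2k<N$. If $2k\ge N-8$ or $2k\ge 2r-4$, then $\D_{2k}(\sigma)$ has a component of dimension at least $2k+1$.
\end{thmB}

In particular, Conjecture \ref{con:bondal} holds for $\PP^N$ with $N\le8$. The third result covers all dimensions, all ranks and all $k$, under a geometric hypothesis.

\begin{thmC}
Let $(X,\sigma)$ be a Fano Poisson manifold. Suppose that there is an effective $\mathbb{Q}$-divisor $\Delta\sim_{\mathbb{Q}}-K_X$ whose components are Poisson subvarieties, such that $(X,\Delta)$ is log canonical. Then Conjecture \ref{con:bondal} holds for $(X,\sigma)$.
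\end{thmC}

We do not settle the conjecture in general. Remark \ref{rem:limits} describes the first cases that our methods leave open.

Here is the strategy. If $\D_{2k}(\sigma)$ is too small, its complement contains a minimal closed subvariety $Y$ preserved by all local Poisson vector fields. The symplectic leaves form a regular foliation of $Y$, say of codimension $q$. The cases $q\le1$ can be excluded by the methods of \cite{GP,DPPT5}, using Bott's vanishing theorem and closed positive currents. The new difficulty is that $Y$ may have $q\ge2$. We show that the canonical bundle of $Y$ cannot be nef on a compact slice. When $q=2$, we show also that its degree is negative, and that no holomorphic one-form conormal to the leaves is dual to the modular vector field. For a generically symplectic structure, these facts are incompatible with the residues and intersection numbers on a resolution of the degeneracy divisor. On projective space they become conditions on the isotropy Lie algebra along $Y$, and no Lie algebra of dimension at most six satisfies them.

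Section \ref{sec:review} fixes conventions, and Section \ref{sec:minimal} establishes the constraints on minimal subvarieties. The three theorems are proved in Sections \ref{sec:fano}, \ref{sec:proj} and \ref{sec:lc}.

\medskip
\noindent\emph{Notation}: Varieties are complex and algebraic, and subvarieties are closed and reduced. The dimension of a subvariety is the largest dimension of a component, with $\dim\varnothing=-\infty$. Germs, flows and differential forms refer to the analytic topology. We write $\cT_X$ and $K_X$ for the tangent and canonical bundles.

\section{Review of Poisson geometry}\label{sec:review}

Let $(X,\sigma)$ be a smooth Poisson variety. We write $H_f=\sigma^\sharp(df)=\{f,\cdot\}$ for the Hamiltonian vector field of $f$. The following notion is taken from \cite{GP}, with analytic germs in place of algebraic ones.

\begin{definition}
A subvariety of $X$ is \defn{strong} if it is preserved by the flow of every germ of a holomorphic Poisson vector field.
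\end{definition}

Strong subvarieties are Poisson subvarieties. The degeneracy loci are strong, and so are irreducible components, intersections and singular loci of strong subvarieties. More generally, a subvariety is strong whenever its definition is invariant under local Poisson automorphisms close to the identity.

A local volume form $\mu$ determines the \defn{modular vector field} $Z_\mu$ by the formula $Z_\mu(f)=\dv_\mu H_f$; see \cite{Weinstein,GP}. It is a Poisson vector field, and
\begin{equation}\label{eq:change}
Z_{g\mu}=Z_\mu-H_{\log g}.
\end{equation}
We write $Z$ when the choice of $\mu$ does not matter. Near a point where the rank is locally constant, all Hamiltonian vector fields preserve a common volume form. At such a point, $Z$ is therefore tangent to the leaf, and every Hamiltonian vector field that vanishes there has traceless linearization. If $\dim X=2n$ and $f=\mu(\sigma^n)$ is the Pfaffian, the invariance of $\sigma^n$ gives
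\begin{equation}\label{eq:pfaffian}
H_h(f)=Z_\mu(h)\,f .
\end{equation}

The \defn{isotropy Lie algebra} at $x$ is $\fg_x=\ker\sigma^\sharp_x\subset T^*_xX$, with bracket $[df,dg]=d\{f,g\}$. Its dual carries the linearization of the transverse Poisson structure. For $a=dh\in\fg_x$, the linearization of $H_h$ acts on $\fg_x$ by $\ad a$, and on $T^*_xX/\fg_x$ by an infinitesimally symplectic map. Hence
\begin{equation}\label{eq:trace}
a(Z)=\tr(\ad a)\qquad\text{for } a\in\fg_x .
\end{equation}

We use Bott's vanishing theorem in the following form \cite{BaumBott}.

\begin{lemma}\label{lem:bott}
Let $\cF\subset\cT_Y$ be an involutive subbundle of corank $q$ on a complex manifold $Y$, with annihilator $\cF^\perp\subset\Omega^1_Y$. If a line bundle $\cL$ has a holomorphic partial connection along $\cF$, then $c_1(\cL)\in H^1(Y,\Omega^1_Y)$ comes from $H^1(Y,\cF^\perp)$, and so $c_1(\cL)^{q+1}=0$. This applies in particular to $\cL=\det(\cT_Y/\cF)$.
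\end{lemma}

\section{Minimal Poisson subvarieties}\label{sec:minimal}

From now on $X$ is Fano, and $c=c_1(X)$. Fix a smooth volume form, written locally as $e^{-\varphi}|\mu|^2$, such that $\omega=i\partial\dbar\varphi$ is a K\"ahler form. By \eqref{eq:change}, the expression
\[
V=Z_\mu+\sigma^\sharp(\partial\varphi)
\]
does not depend on $\mu$. It defines a global $C^\infty$ vector field of type $(1,0)$, tangent to every strong subvariety. In local coordinates we have $\omega=i\sum_l\partial\varphi_{\bar l}\wedge d\bar z_l$, where $\varphi_{\bar l}=\partial\varphi/\partial\bar z_l$. For $j\ge1$, contraction into $\sigma^j$ gives
\begin{equation}\label{eq:key}
\iota_{\partial\varphi_{\bar l}}\,\sigma^j
= j\,\sigma^\sharp(\partial\varphi_{\bar l})\wedge\sigma^{j-1}
= j\,\frac{\partial}{\partial\bar z_l}\bigl(V\wedge\sigma^{j-1}\bigr).
\end{equation}

All of our proofs are by contradiction. We fix $k$ with $0\le2k<\dim X$, and assume that
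\begin{equation}\label{eq:hyp}
\dim\D_{2k}(\sigma)\le2k. \tag{$*$}
\end{equation}
Then $U=X\setminus\D_{2k}(\sigma)$ is non-empty.

\begin{definition}
A \defn{minimal subvariety} is a non-empty strong subvariety of $U$ that contains no smaller one.
\end{definition}

Every non-empty strong subvariety of $U$, including $U$ itself, contains a minimal one. A minimal subvariety $Y$ is smooth and irreducible, and $\sigma|_Y$ has constant rank $2j\ge2k+2$. We call $q=\dim Y-2j$ the \defn{corank} of $Y$. Let $\cF\subset\cT_Y$ be the symplectic foliation, and put
\[
\cN=\cT_Y/\cF,\qquad \cM=\det\cN\cong K_Y^{-1}.
\]
Under the isomorphism $\Lambda^{2j}\cT_Y\cong\Omega^q_Y\otimes\cM$, the tensor $\sigma^j$ becomes an $\cM$-valued $q$-form $\theta$. It is the inclusion of $\det\cN^\vee$ in $\Omega^q_Y$.

A \defn{slice} of $Y$ is the intersection $W$ of its closure with $2j-1$ general members of a very ample linear system on $X$. By \eqref{eq:hyp} and Bertini's theorem, $W$ is a connected projective manifold of dimension $q+1$, contained in $Y$. At a general point of $W$, the differentials of the $2j-1$ equations are independent on $\cF$. So the map $\cN^\vee|_W\to\Omega^1_W$ is generically injective, and in particular $\theta|_W\ne0$. We write
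\[
\kappa=c_1(\cM|_W).
\]

\subsection{The canonical bundle}

The next lemma combines \eqref{eq:key} with the integration by parts used by Demailly in \cite{Demailly}. Write a smooth Hermitian metric on $\cM|_W$ locally as $e^{\psi}$, so that $i\partial\dbar\psi$ is the curvature form of $\cM^{-1}|_W$. Put
\[
T_\psi=i^{q^2}e^\psi\,\theta\wedge\bar\theta,\qquad A_\psi=\int_WT_\psi\wedge\omega>0 .
\]

\begin{lemma}\label{lem:ineq}
There is a smooth $\cM$-valued $(q+1,0)$-form $u$ on $W$ such that, for every smooth metric $e^\psi$,
\[
A_\psi^2\le-\|u\|_\psi^2\int_W i\partial\dbar\psi\wedge T_\psi .
\]
Here $\|\cdot\|_\psi$ is the $L^2$ norm. Moreover, $\theta\wedge\omega=\dbar u$.
\end{lemma}

\begin{proof}
The isomorphism $\Lambda^\bullet\cT_Y\cong\Omega_Y^{\dim Y-\bullet}\otimes\cM$ turns contraction with a one-form into exterior product, up to sign. So \eqref{eq:key} says that $\theta\wedge\omega=\dbar u$ on $Y$, where $u$ corresponds to a constant multiple of $V\wedge\sigma^{j-1}$. We restrict this identity to $W$.

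Let $\partial_\psi\theta=\partial\theta+\partial\psi\wedge\theta$. Then
\[
i\partial\dbar T_\psi=i^{(q+1)^2}e^\psi\,\partial_\psi\theta\wedge\overline{\partial_\psi\theta}+i\partial\dbar\psi\wedge T_\psi ,
\]
and integration gives $\|\partial_\psi\theta\|_\psi^2=-\int_Wi\partial\dbar\psi\wedge T_\psi$. On the other hand, Stokes' theorem gives
\[
A_\psi=\left|\int_We^\psi\,\dbar u\wedge\bar\theta\right|
=\left|\int_We^\psi\,u\wedge\overline{\partial_\psi\theta}\right|
\le\|u\|_\psi\,\|\partial_\psi\theta\|_\psi . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:minimal}
Let $Y$ be a minimal subvariety of corank $q$, with slice $W$.
\begin{enumerate}
\item The class $-\kappa$ is not nef. In particular, $\kappa\ne0$.
\item The modular vector field is nowhere tangent to $\cF$.
\item We have $q\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $-\kappa$ is nef. For each $\varepsilon>0$, choose a smooth metric with $i\partial\dbar\psi_\varepsilon\ge-\varepsilon\omega$. Normalize it so that $\sup(\psi_\varepsilon-\psi)=0$, where $\psi$ is a fixed metric. Lemma \ref{lem:ineq} gives
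\[
A_{\psi_\varepsilon}\le\varepsilon\|u\|^2_{\psi_\varepsilon}\le\varepsilon\|u\|^2_\psi .
\]
By the compactness of normalized quasi-plurisubharmonic functions, $\psi_\varepsilon-\psi$ converges almost everywhere to an integrable function along some sequence $\varepsilon\to0$. By dominated convergence, $A_{\psi_\varepsilon}$ then has a positive limit. This contradiction proves (1).

The argument for (2) is that of \cite{GP}. The locus in $Y$ where $Z\wedge\sigma^j$ vanishes is strong, so it is either empty or all of $Y$. In the second case we can write $Z_\mu=\sigma^\sharp(\beta_\mu)$ along $Y$, for a unique local section $\beta_\mu$ of $\cF^\vee$. By \eqref{eq:change}, these sections define a partial connection on $K_X^{-1}|_Y$ along $\cF$. Lemma \ref{lem:bott} then gives $\int_Wc^{q+1}=0$, which contradicts ampleness.

Finally, $\cM$ is trivial if $q=0$, and it is trivialized by $Z$ if $q=1$. Both cases contradict (1).
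\end{proof}

By (2), $\cF$ and $Z$ span a subbundle $\cG\subset\cT_Y$ of corank $q-1$. It is involutive because $Z$ is Poisson, and $\det(\cT_Y/\cG)\cong\cM$. Lemma \ref{lem:bott} now shows that
\begin{equation}\label{eq:bottG}
c_1(\cM)\text{ comes from }H^1(Y,\cG^\perp),\qquad\text{and}\qquad\kappa^q=0 .
\end{equation}

\subsection{Minimal subvarieties of corank two}

When $q=2$, the slice is a threefold, $\cG^\perp\cong\cM^{-1}$, and $\kappa^2=0$.

\begin{proposition}\label{prop:two}
Let $Y$ be a minimal subvariety of corank two.
\begin{enumerate}
\item We have $\int_W\kappa\,c^2>0$.
\item There is no holomorphic section $\alpha$ of $\cN^\vee$ with $\alpha(Z)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\int_W\kappa c^2\le0$. We show that $-\kappa$ is nef, contrary to Proposition \ref{prop:minimal}. Closely related statements appear in \cite[\S4]{Druel}.

Let $C\subset W$ be an irreducible curve. A general surface $\Sigma\subset W$ containing $C$, cut out by a section of a high power of $K_X^{-1}$, is irreducible, and the map $\cM^{-1}\to\Omega^1_\Sigma$ is non-zero at its general point. On a resolution of $\Sigma$ we have $\kappa^2=0$ and $\kappa\cdot c\le0$, where $c$ is nef and big. So $-\kappa$ lies in the closure of the positive cone, and is pseudo-effective. Let $-\kappa=P+R$ be its Zariski decomposition, with $P$ nef. By Bogomolov's theorem \cite{Bogomolov}, an invertible subsheaf of $\Omega^1$ on a projective surface is not big. Hence $P^2=0$, so $R^2=0$, and therefore $R=0$. Thus $-\kappa$ is nef on $\Sigma$, and $-\kappa\cdot C\ge0$. This proves (1).

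Now suppose that $\alpha$ is as in (2). Its restriction to $W$ is a non-zero holomorphic one-form, and is therefore closed. The class $a=[i\alpha\wedge\bar\alpha]$ is non-zero and satisfies $a^2=0$. By \eqref{eq:bottG}, the class $c_1(\cM)$ is represented on $Y$ by a $\dbar$-closed $(0,1)$-form $\gamma$ with values in $\cG^\perp$. The form $\gamma\wedge\alpha$ takes values in $\det\cN^\vee$. So it equals $\xi\wedge\theta$ for a $\dbar$-closed $(0,1)$-form $\xi$ with values in $\cM^{-1}$. Since $\theta\wedge\omega=\dbar u$, we obtain
\[
\int_W\gamma\wedge\alpha\wedge\omega\wedge\bar\alpha=\int_W\xi\wedge\dbar u\wedge\bar\alpha=0 .
\]
Thus $\kappa$ and $a$ span an isotropic subspace of $H^{1,1}(W,\mathbb{R})$ for the form $(x,y)\mapsto\int_Wxyc$. By the Hodge index theorem, $\kappa$ is a multiple of $a$. We can therefore choose the metric so that $i\partial\dbar\psi$ is a multiple of $i\alpha\wedge\bar\alpha$. But $\alpha\wedge\theta=0$, so Lemma \ref{lem:ineq} gives $A_\psi=0$, a contradiction.
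\end{proof}

\section{Generically symplectic Fano manifolds}\label{sec:fano}

In this section, $\dim X=2n\ge6$ and $\sigma$ is generically symplectic, with degeneracy divisor $D=\dv(\sigma^n)$. We assume \eqref{eq:hyp} for $k=n-3$. By Proposition \ref{prop:minimal}, every minimal subvariety has dimension at least $2n-2$. Hence every irreducible strong subvariety of $U$ has codimension at most two. Those of codimension two are minimal, of rank $2n-4$ and corank two.

\subsection{Resolving the degeneracy divisor}

A \defn{model} is a morphism $\pi:X'\to U$ obtained by successively blowing up irreducible strong subvarieties of codimension two. The following lemma shows, inductively, that this definition makes sense.

\begin{lemma}\label{lem:model}
A model $X'$ is smooth. The structure $\sigma$ lifts to a Poisson structure $\sigma'$ on $X'$, and local Poisson vector fields on $U$ lift to $X'$. Moreover:
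\begin{enumerate}
\item Every irreducible strong subvariety of $X'$ has codimension at most two.
\item Those of codimension two are smooth and pairwise disjoint. Each has rank $2n-4$, and is a finite \'etale cover of a minimal subvariety of corank two.
\item The divisor $D'=\dv(\sigma'^{\,n})$ has support $\pi^{-1}(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X'$ is smooth, and that $\sigma$ and the local Poisson vector fields lift. If a non-empty subvariety of $X'$ is preserved by the lifted vector fields, then its image in $U$ is strong, and so has dimension at least $2n-2$. This proves (1). It follows that the irreducible strong subvarieties $Y'$ of codimension two are smooth and disjoint, and that each maps onto a minimal subvariety $Y$ of the same dimension. The same observation shows that the critical locus of $Y'\to Y$ is empty. This map is proper and Poisson, so (2) follows.

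Now blow up such a subvariety $Y'$. Poisson vector fields lift because they are tangent to $Y'$. The Poisson structure lifts by a special case of a criterion of Polishchuk \cite{Polishchuk}, which we can check directly. If $Y'$ is given locally by $x=y=0$, then $(x,y)$ is a Poisson ideal. So for every function $w$, the brackets
\[
\{x,y/x\}=\frac{\{x,y\}}{x},\qquad \{w,y/x\}=\frac{\{w,y\}}{x}-\frac yx\,\frac{\{w,x\}}{x}
\]
are regular in the chart with coordinates $x$ and $y/x$. The new degeneracy divisor is the pull-back of $D'$ minus the exceptional divisor. The Pfaffian vanishes to order at least two along $Y'$, because the rank there is $2n-4$. Hence (3) is preserved.
\end{proof}

Suppose that the Pfaffian of a generically symplectic Poisson manifold is a unit times $x_1^{m_1}\cdots x_s^{m_s}$, where the $x_i$ are part of a coordinate system centred at $p$ and $m_i\ge1$. A Hamiltonian vector field $\xi$ vanishing at $p$ then has \defn{weights} $\lambda_i=(\xi(x_i)/x_i)(p)$.

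\begin{lemma}\label{lem:weights}
If the rank is constant along $P_0=\{x_1=\dots=x_s=0\}$, then $\sum_i(m_i-1)\lambda_i=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:pfaffian}, the linearization of $\xi$ at $p$ has trace $\sum m_i\lambda_i$. Its trace on $T_pP_0$ is zero, since $P_0$ is a Poisson submanifold of constant rank. Its trace on the normal space is $\sum\lambda_i$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $p$ be a point of rank $2n-4$ on a model, at which the support of $D'$ has normal crossings. Then some Hamiltonian vector field vanishes at $p$ and has a non-zero weight. Consequently, $\D_{2n-4}(\sigma')$ contains no divisor.
\end{lemma}

\begin{proof}
Let $x=\pi(p)$. Since $\pi$ is Poisson and $x\in U$, the rank at $x$ is $2n-4$, and $d\pi$ identifies the tangent spaces to the leaves at $p$ and $x$. The locus in $U\cap\D_{2n-4}(\sigma)$ where $Z$ is tangent to the leaves is strong, so it is empty by Proposition \ref{prop:minimal}(2). Hence there is a function $h$ with $H_h(x)=0$ and $Z(h)(x)\ne0$.

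The vector $H_{\pi^*h}(p)$ is tangent to the leaf and is killed by $d\pi$, so it is zero. Let $f$ be the Pfaffian of $\sigma$. Near $p$, the function $\pi^*f$ is a unit times a monomial $\prod x_i^{n_i}$ in the equations of the branches of $D'$. Then \eqref{eq:pfaffian} gives $\sum n_i\lambda_i=Z(h)(x)\ne0$.

A divisor contained in $\D_{2n-4}(\sigma')$ would have multiplicity $m\ge2$ in $D'$. At its general point we would have $\lambda\ne0$ and, by Lemma \ref{lem:weights}, $(m-1)\lambda=0$. This is impossible.
\end{proof}

\begin{proposition}\label{prop:good}
There is a model on which $D'=\sum m_iE_i$ has simple normal crossings support, no three of the $E_i$ meet, and
\[
\D_{2n-4}(\sigma')=\bigcup_{i\ne j}E_i\cap E_j .
\]
\end{proposition}

\begin{proof}
On any model, the locus where the support of $D'$ fails to have simple normal crossings is strong. By Lemma \ref{lem:model}, it is a disjoint union of smooth subvarieties of codimension two. Starting from $U$, we blow it up and repeat. Every centre dominates a component of the first one. Over the generic points of those components, the process is the usual embedded resolution of a curve on a regular surface, so it terminates.

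By Lemma \ref{lem:nonzero}, $\D_{2n-4}(\sigma')$ has pure codimension two. Suppose that one of its components lies in only one $E_i$. By Lemma \ref{lem:model}(1), it is disjoint from the other components of $D'$. Blowing it up preserves simple normal crossings and creates a divisor of multiplicity $m_i-1$. Any new component of the same kind lies on this divisor. As multiplicities stay positive, this process also terminates. Finally, double intersections have rank $2n-4$ and triple intersections are empty, again by Lemma \ref{lem:model}.
\end{proof}

We fix such a model, and write
\[
\pi^*D=\sum n_iE_i,\qquad B=\sum(m_i-1)E_i .
\]
All the $n_i$ are positive. A component $Y'$ of some $E_i\cap E_j$, with $i\ne j$, is called a \defn{double stratum}. It is an \'etale cover of a minimal subvariety $Y$ of corank two, and adjunction gives
\begin{equation}\label{eq:adj}
\cO(B)|_{Y'}\cong K_{Y'}^{-1}\cong\pi^*\cM .
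\end{equation}

\subsection{Residues and multiplicities}

We first rule out reduced components, by taking the residue of the symplectic form. Lima and Pereira \cite{LimaPereira} use such residues in the reduced normal crossings case.

\begin{proposition}\label{prop:mult}
Every multiplicity $m_i$ is at least two.
\end{proposition}

\begin{proof}
Suppose that $E=E_i$ has multiplicity one. If $E$ met no other component of $D'$, then $\pi$ would be an isomorphism near $E$, because its fibres are connected. So $\pi(E)$ would be a strong divisor of constant rank $2n-2$, and it would contain a minimal subvariety of corank at most one. This contradicts Proposition \ref{prop:minimal}. Hence there is a double stratum $Y'\subset E\cap E_j$. Let $\cL=\cO(E_j)|_{Y'}$ be its normal bundle in $E$. By \eqref{eq:adj}, we have $\pi^*\cM\cong\cL^{m_j-1}$.

Away from the other components, the closed two-form $\Omega=\sigma'^{-1}$ has a simple pole along $E$, and is therefore logarithmic. Its residue $\rho$ is a closed rational one-form on $E$. It has poles only on double strata, and it is invariant under local Poisson vector fields. For any local function $h$, the form $\iota_{H_h}\Omega=\pm dh$ has no residue. By \eqref{eq:pfaffian}, the lift of $Z$ satisfies $\iota_Z\Omega=\pm d\log\pi^*f$. Hence
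\[
\rho(H_h)=0,\qquad\rho(Z)=\pm n_i\ne0 .
\]

If $\rho$ is regular along $Y'$, it restricts to a section of $\pi^*\cN^\vee$ on $Y'$ whose value on $Z$ is a non-zero constant. Its trace under $Y'\to Y$ then contradicts Proposition \ref{prop:two}(2).

So $\rho$ has a pole of some order $l+1\ge1$ along $Y'$. Let $y$ be a local equation of $Y'$ in $E$. Since $\rho$ is closed, we can write
\[
\rho=y^{-l}\Bigl(g\,\frac{dy}{y}+\beta\Bigr),
\]
where $g$ and $\beta$ are holomorphic and $g|_{Y'}$ is not identically zero. If $l\ge1$, the functions $g|_{Y'}$ define a section of $\cL^l$. Its zero locus is strong and of codimension three in $X'$, hence empty, and so $\cL$ is torsion. If $l=0$, then $g|_{Y'}$ is a non-zero constant $g_0$. The restrictions to $Y'$ of the holomorphic forms $\rho/g_0-dy/y$ then define a holomorphic connection on $\cL$. In both cases $c_1(\cL)$ vanishes on the preimage of a slice of $Y$. Thus $\kappa=0$, which contradicts Proposition \ref{prop:minimal}.
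\end{proof}

\begin{proposition}\label{prop:square}
For every $i$, the line bundle $\cO(B)|_{E_i}$ is the normal bundle of a regular foliation of codimension one on $E_i$. In particular, its first Chern class has square zero.
\end{proposition}

\begin{proof}
Let $E=E_i$. We view $\sigma'^{\,n-1}|_E$ as an integrable one-form with values in $K_E^{-1}$. Its zero set is the union of the double strata in $E$. After we divide by its divisor of zeros, the remaining zero set is strong and of codimension at least three in $X'$, so it is empty. We obtain a regular foliation of $E$, to which all Hamiltonian vector fields are tangent. By adjunction,
\[
K_E^{-1}\Bigl(-\sum_{j\ne i}E_j\Bigr)\cong\cO(B)|_E .
\]
It therefore suffices to show that $\sigma'^{\,n-1}|_E$ vanishes to order $a=1$ along each double stratum $Y'\subset E\cap E_j$.

Take $p\in Y'$, and let $\xi$ be a Hamiltonian vector field as in Lemma \ref{lem:nonzero}. Its two weights satisfy $(m_i-1)\lambda_i+(m_j-1)\lambda_j=0$. By Proposition \ref{prop:mult}, both are non-zero. Let $y$ be a local equation of $Y'$ in $E$, and let $w$ be a local submersion defining the foliation. For the linearization of $\xi|_E$ at $p$, the covectors $dy$ and $dw$ have eigenvalues $\lambda_j$ and $0$, so they are independent. The local leaf $P$ through $p$ is thus transverse to $Y'$. It is a Poisson submanifold of dimension $2n-2$, its Pfaffian is a unit times $y^a$, and its rank is constant along $y=0$. Lemma \ref{lem:weights}, applied to $P$, gives $(a-1)\lambda_j=0$.
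\end{proof}

\subsection{The third degeneracy locus}

The last step is the computation behind Zariski's lemma on the fibres of a fibred surface.

\begin{theorem}\label{thm:fano}
Let $\sigma$ be a generically symplectic Poisson structure on a Fano manifold of dimension $2n\ge6$. Then $\D_{2n-6}(\sigma)$ has a component of dimension at least $2n-5$.
\end{theorem}

\begin{proof}
If not, then \eqref{eq:hyp} holds for $k=n-3$, and we may use the model above. The intersection of $2n-5$ general very ample divisors of $X$ is a projective fivefold contained in $U$. On its preimage in $X'$, consider the intersection numbers
\[
Q_{ij}=B\cdot E_i\cdot E_j\cdot(\pi^*c)^2 .
\]
By \eqref{eq:adj} and Proposition \ref{prop:two}(1), we have $Q_{ij}\ge0$ for $i\ne j$. The numbers $b_i=m_i-1$ are positive by Proposition \ref{prop:mult}, and Proposition \ref{prop:square} gives
\[
\sum_jb_jQ_{ij}=B^2\cdot E_i\cdot(\pi^*c)^2=0
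\]
for every $i$. Since $\sum n_iE_i$ has class $\pi^*c$, it follows that
\[
B\cdot(\pi^*c)^4=\sum_{i,j}n_in_jQ_{ij}
=-\sum_{i<j}b_ib_jQ_{ij}\Bigl(\frac{n_i}{b_i}-\frac{n_j}{b_j}\Bigr)^2\le0 .
\]
But $\pi_*B=D-D_{\mathrm{red}}$ is a non-zero effective divisor and $c$ is ample, so the left-hand side is positive.
\end{proof}

\section{Poisson structures on projective space}\label{sec:proj}

In this section $X=\PP^N$, and we assume \eqref{eq:hyp}. Let $Y$ be a minimal subvariety of rank $2j$, corank $q$ and codimension $e$. We cut its slice $W$ by hyperplanes. The isotropy Lie algebras along $Y$ form a subbundle of $\Omega^1_X|_Y$, which sits in an exact sequence
\[
0\to\fn_Y\to\fg_Y\to\cN^\vee\to0 ,
\]
where $\fn_Y$ is the conormal bundle of $Y$. The quotient consists of the isotropy Lie algebras of $\sigma|_Y$. These are abelian because the rank is constant, so $[\fg_Y,\fg_Y]\subset\fn_Y$.

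The pairs $(\fg_y,\fn_y)$, for $y\in Y$, are all isomorphic. Indeed, their isomorphism classes are orbits of an algebraic group on a variety of brackets. The set of $y$ whose class lies in a given orbit closure is strong, so it is empty or all of $Y$. Hence any two orbits that occur lie in each other's closures, and coincide.

We write $(\fg,\fn)$ for this pair and $\Gamma$ for its automorphism group, so that the sequence above is associated with a principal $\Gamma$-bundle on $Y$. We have
\[
\dim\fg=e+q=N-2j\le N-2k-2 .
\]
By \eqref{eq:trace} and Proposition \ref{prop:minimal}, the character $\chi=\tr\circ\ad$ is a non-zero linear form on $\fg/\fn$.

\subsection{Consequences of ampleness}

Every subbundle of $\fg_Y|_W$ has ample dual, because $\cT_{\PP^N}$ is ample. We use two classical theorems, for which see \cite{Lazarsfeld}. Le Potier's theorem says that $H^i(W,\mathcal{E}^\vee)=0$ when $\mathcal{E}$ is ample and $i\le\dim W-\operatorname{rank}\mathcal{E}$. Barth's theorem says that a submanifold $W$ of codimension $e$ in a projective space has the same complex cohomology as that space in degrees $i\le\dim W-e$.

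\begin{proposition}\label{prop:ample}
The pair $(\fg,\fn)$ has the following properties.
\begin{enumerate}
\item The centre of $\fg$ is zero.
\item We have $2\le q\le e$.
\item If $q=2$ or $q=e$, then $\Gamma$ fixes no vector $a\in\fg/\fn$ with $\chi(a)=1$.
\item If $q=2$, then every $\Gamma$-stable plane $\fa\subset\ker\chi\subset\fg$ is contained in $\fn$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Lie algebroid $\Omega^1_X|_Y$ acts on $\fg_Y$ by the bracket, and this action preserves the bundle of centres $\fz_Y$. Since $\fg_Y$ acts trivially on $\fz_Y$, we obtain a partial connection on $\fz_Y$ along $\Omega^1_X|_Y/\fg_Y\cong\cF$. By Lemma \ref{lem:bott}, $\int_Wc_1(\fz_Y)^{q+1}=0$. If $\fz_Y$ were non-zero, its determinant would be anti-ample on $W$. This proves (1).

The slice has dimension $q+1$, and codimension $e$ in a linear subspace. If $q>e$, Barth's theorem shows that $\kappa$ is a multiple of the hyperplane class. Then \eqref{eq:bottG} gives $\kappa=0$. With Proposition \ref{prop:minimal}, this proves (2).

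A vector as in (3) gives a section $\alpha$ of $\cN^\vee$ with $\alpha(Z)=1$. For $q=2$ this contradicts Proposition \ref{prop:two}. For $q=e$ it gives a non-zero holomorphic one-form on $W$, whereas $H^1(W,\C)=0$ by Barth's theorem.

A plane violating (4) gives a rank-two subbundle $\fa_Y\subset\fg_Y$ that surjects onto $\cG^\perp$, with kernel a line bundle $\cL$. On the threefold $W$, Le Potier's theorem gives $H^1(W,\fa_Y)=0$ and $H^2(W,\cL)=0$. So $H^1(W,\cG^\perp)=0$, and \eqref{eq:bottG} again gives $\kappa=0$.
\end{proof}

\subsection{Small isotropy Lie algebras}

\begin{lemma}\label{lem:heis}
Let $a$ and $\delta$ be endomorphisms of a complex vector space $P$, and suppose that $b=[\delta,a]$ commutes with both. If $\dim P\le2$, then $b=0$. If $\dim P\le4$, then $b$ has rank at most one.
\end{lemma}

\begin{proof}
Each power $b^l=[\delta,ab^{l-1}]$ has trace zero, so $b$ is nilpotent. If $b$ is a single Jordan block, its centralizer is commutative, and so $b=0$. This proves the first claim, and excludes rank three in the second. Suppose that $b$ has rank two. The first claim, applied to the image of $b$, gives $b^2=0$. So $P$ is a free module of rank two over $\C[b]/(b^2)$, and $a$ and $\delta$ are linear over this ring. Taking the trace of $b=[\delta,a]$ over this ring gives $2b=0$, a contradiction.
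\end{proof}

\begin{proposition}\label{prop:seven}
We have $\dim\fg\ge7$.
\end{proposition}

\begin{proof}
Suppose that $e+q\le6$. By Proposition \ref{prop:ample}(2), either $q=2$ or $q=e=3$. So part (3) of that proposition applies.

Choose a Cartan subalgebra $\fc$, and write $\fg=\fc\oplus\fm$, where $\fm=\bigoplus_{\lambda\ne0}\fm_\lambda$ is the sum of the generalized weight spaces with non-zero weight. Then $\fm\subset[\fg,\fg]\subset\fn$, so $\fc$ surjects onto $\fg/\fn$ and $\dim\fc\ge q\ge2$. The action of $\fc$ on $\fm$ is faithful. Indeed, a non-zero kernel would be an ideal of the nilpotent algebra $\fc$, so it would meet the centre of $\fc$ and give a non-zero central element of $\fg$. We regard $\fc$ as a subalgebra of $\mathfrak{gl}(\fm)$.

Let $\Gamma_\fc\subset\Gamma$ be the stabilizer of $\fc$. It preserves $\fm$, and acts on $\fc\subset\mathfrak{gl}(\fm)$ by conjugation. Cartan subalgebras are conjugate under inner automorphisms, so $\Gamma$ is generated by $\Gamma_\fc$ and the inner automorphisms. The latter act trivially on $\fg/\fn$. Hence
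\begin{equation}\label{eq:nofix}
\Gamma_\fc\text{ fixes no vector of }\fg/\fn\text{ on which }\chi\ne0 .
\end{equation}
In particular, $\fc$ does not contain the identity of $\fm$. By Lie's theorem, $\fc$ acts on each $\fm_\lambda$ by upper triangular matrices with scalar diagonal. Therefore
\begin{equation}\label{eq:count}
\dim\fc+1\le\sum_\lambda\left(1+\binom{\dim\fm_\lambda}{2}\right).
\end{equation}
This forces $\dim\fm\ge3$, and so $\dim\fc\le3$.

Suppose that $\dim\fc=3$. Then $\dim\fm=3$, and \eqref{eq:count} shows that there is a single weight. Taking traceless parts identifies $\fc$, equivariantly for $\Gamma_\fc$, with the algebra $\fu$ of strictly upper triangular $3\times3$ matrices. Its abelian quotient $\fg/\fn$ has dimension at least two, so it is $\fu/[\fu,\fu]$. The group $\Gamma_\fc$ normalizes $\fu$, so it is upper triangular and acts diagonally on $\fu/[\fu,\fu]$. A diagonal group that fixes the non-zero covector $\chi$ also fixes a vector on which $\chi\ne0$. This contradicts \eqref{eq:nofix}.

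Hence $\dim\fc=q=2$. Then $\fc\cong\fg/\fn$ is abelian, and $\fm=\fn$ is an ideal of dimension at most four. Choose a basis $a,b$ of $\fc$ with $\chi(a)=1$ and $\chi(b)=0$. By \eqref{eq:nofix}, the algebraic group $\Gamma_\fc$ has no fixed point on the affine line $a+\C b$, so its image contains the translations. Thus its Lie algebra contains a derivation $\delta$ with $\delta(a)=b$ and $\delta(b)=0$. This derivation preserves each $\fm_\lambda$, and the operators $a,\delta,b$ on $\fm$ satisfy the hypothesis of Lemma \ref{lem:heis}. Since $b$ acts non-trivially, the lemma shows that $\ell=[b,\fm]$ is a line, and that some $\fm_\lambda$ has dimension at least three.

If $\fm=\fm_\lambda$, then $\fm$ is abelian. Otherwise $\fm=\fm_\lambda\oplus\fm_{\lambda'}$, with summands of dimensions three and one. By comparing weights, the only bracket in $\fm$ that can be non-zero is $\Lambda^2\fm_\lambda\to\fm_{\lambda'}$, and this skew form has a kernel. In both cases the centre of $\fm$ has codimension at most two. Lemma \ref{lem:heis}, applied to the quotient of $\fm$ by its centre, shows that $[\fm,\ell]=0$.

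It follows that $\fa=\C b\oplus\ell$ is an ideal of $\fg$. It is stable under $\Gamma_\fc$, and hence under $\Gamma$. It lies in $\ker\chi$ but not in $\fn$, which contradicts Proposition \ref{prop:ample}(4).
\end{proof}

\begin{theorem}\label{thm:proj}
Let $\sigma$ be a Poisson structure of generic rank $2r$ on $\PP^N$, and let $0\le 2k<N$. If $2k\ge N-8$ or $2k\ge 2r-4$, then $\D_{2k}(\sigma)$ has a component of dimension at least $2k+1$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:hyp}, and choose a minimal subvariety. If $2k\ge N-8$, then $\dim\fg\le6$, contrary to Proposition \ref{prop:seven}.

If $2k\ge2r-4$, then $2j\ge2r-2$. So the transverse Poisson structure has rank at most two, and the same holds for its linearization $\sigma_\fg$ on $\fg^\vee$. The modular vector field of $\sigma_\fg$ is the constant vector $\chi\ne0$. It is tangent to the generic leaves, so $\chi\wedge\sigma_\fg=0$. Choose $a\in\fg$ with $\chi(a)=1$. Evaluating the last identity on $a$ and two elements of $\ker\chi$ shows that $\ker\chi$ is abelian. As $\fg$ has no centre, $\ad a$ is invertible on $\ker\chi$. Hence $\ker\chi\subset[\fg,\fg]\subset\fn$ and $q\le1$, a contradiction.
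\end{proof}

\begin{corollary}
Conjecture \ref{con:bondal} holds for every Poisson structure on $\PP^N$ with $N\le8$.
\end{corollary}

\section{Log canonical Poisson divisors}\label{sec:lc}

In this last section we integrate \eqref{eq:key} against a measure. The obstruction that we obtain is a variant of the one for directed positive currents in \cite{DPPT5}. It requires no regularity of the symplectic foliation on the support of the measure.

For a form $\Phi$ of type $(p,p')$, and multivectors $v,w$ of types $(p,0)$ and $(p',0)$, we write $\Phi(v,\bar w)$ for the full contraction. When $p=p'$, we normalize it so that a product of semipositive $(1,1)$-forms defines a positive semidefinite Hermitian form on $p$-vectors.

\begin{lemma}\label{lem:test}
Assume \eqref{eq:hyp}, and let $x\in U$. There is a smooth closed semipositive $(1,1)$-form on $X$, positive at $x$, whose $(2k+1)$st power $\eta$ has compact support in $U$.
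\end{lemma}

\begin{proof}
Embed $X$ in a projective space with homogeneous coordinates $z$. By \eqref{eq:hyp}, general linear forms $\ell_0,\dots,\ell_{2k}$ vanishing at $x$ have no common zero on $\D_{2k}(\sigma)$. Apply $i\partial\dbar$ to a regularized maximum of $\log\sum|\ell_i|^2$ and $\log|z|^2-C$, where $C\gg0$. Near $x$, the result is the Fubini--Study form. Near $\D_{2k}(\sigma)$ it is pulled back from $\PP^{2k}$, so its $(2k+1)$st power vanishes there.
\end{proof}

\begin{theorem}\label{thm:lc}
Let $(X,\sigma)$ be a Fano Poisson manifold. Suppose that there is an effective $\mathbb{Q}$-divisor $\Delta\sim_{\mathbb{Q}}-K_X$ whose components are Poisson subvarieties, such that $(X,\Delta)$ is log canonical. Then Conjecture \ref{con:bondal} holds for $(X,\sigma)$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:hyp} for some $k$. Choose an even integer $l>0$ and a rational section $s$ of $K_X^l$ with divisor $-l\Delta$. Hamiltonian vector fields are tangent to $\Delta$, so the formula $\mathrm{Lie}_{H_f}s=l\,Z_\Delta(f)\,s$ defines a holomorphic vector field $Z_\Delta$ on $X$.

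We first construct a measure. Let $\pi:X'\to X$ be a functorial log resolution of $(X,\Delta)$. Hamiltonian vector fields lift to $X'$, and are tangent to the total transform of $\Delta$; see \cite[\S4]{GKK}. The form $\pi^*s$ has poles of order at most $l$. Consider the divisors in $\pi^{-1}(U)$ along which the order is exactly $l$, and let $P$ be a minimal one among the components of their intersections. If there is no such divisor, let $P=\pi^{-1}(U)$. The iterated Poincar\'e residue $s_P$ has poles of order less than $l$ along a normal crossings divisor. So $|s_P|^{2/l}$ is a locally finite measure on $P$, and it pushes forward to a non-zero locally finite measure $\nu$ on $U$. Residues commute with the lifted flows, so
\[
\int H_f(\phi)\,d\nu=-\int Z_\Delta(f)\,\phi\,d\nu
\]
for every test function $\phi$ supported in the domain of $f$ in $U$. Equivalently, $\int\sigma(\partial\beta)\,d\nu=\int\beta(Z_\Delta)\,d\nu$ for every compactly supported $(1,0)$-form $\beta$ on $U$.

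Put $v=\sigma^{k+1}$ and $w=Z_\Delta\wedge\sigma^k$. The Jacobi identity says that $[\iota_\sigma,\partial]$ commutes with $\iota_\sigma$. As in \cite{GP}, it follows that $\iota_\sigma^{k+1}\partial\beta=(k+1)\,\iota_\sigma\partial(\iota_\sigma^k\beta)$ for every $(2k+1,0)$-form $\beta$. When $\beta$ has compact support in $U$, we therefore have
\begin{equation}\label{eq:parts}
\int v(\partial\beta)\,d\nu=\pm(k+1)\int w(\beta)\,d\nu .
\end{equation}

Choose $x$ in the support of $\nu$, and let $\eta$ be as in Lemma \ref{lem:test}. The form $\beta=\eta(\,\cdot\,,\bar w)$ is $\partial$-closed, because $\eta$ is closed and $w$ is holomorphic. So \eqref{eq:parts} gives $\int\eta(w,\bar w)\,d\nu=0$. By the Cauchy--Schwarz inequality, $\eta(\,\cdot\,,\bar w)$ vanishes $\nu$-almost everywhere.

Now consider the $(0,2k+1)$-form $\gamma=\eta(V\wedge\sigma^k,\,\cdot\,)$. Since $\dbar\eta=0$, the identity \eqref{eq:key} shows that $\dbar\gamma$ is a non-zero constant multiple of $(\omega\wedge\eta)(v,\,\cdot\,)$. The complex conjugate of \eqref{eq:parts} then gives
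\[
\int(\omega\wedge\eta)(v,\bar v)\,d\nu=C\int\eta(V\wedge\sigma^k,\bar w)\,d\nu=0
\]
for some constant $C$. But the integrand on the left is non-negative, and it is positive at $x$ because $v_x\ne0$. This is a contradiction.
\end{proof}

For example, the theorem applies to every Poisson structure that is tangent to a reduced anticanonical divisor with normal crossings. For a given $k$, the proof uses log canonicity only on the complement of $\D_{2k}(\sigma)$.

\begin{remark}\label{rem:limits}
On a Fano manifold of dimension $2n$, the bound for $\D_{2n-6}(\sigma)$ follows from Theorem \ref{thm:fano} when the generic rank is $2n$, and from \cite{Polishchuk,Beauville} when it is at most $2n-4$. For generic rank $2n-2$, we have proved it only on projective space and under the hypothesis of Theorem \ref{thm:lc}. In that case there is no anticanonical degeneracy divisor to resolve. On projective space, the first case that we leave open is the zero locus of a Poisson structure of rank six or eight on $\PP^9$, where the isotropy Lie algebra may have dimension seven.\qed
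\end{remark}

\end{document}
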